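\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator*{\avg}{avg}

\title{Uniformly Robust Phase Retrieval from an Optimal Number\\
of Time-Frequency Structured Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
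\maketitle

\begin{abstract}
We study phase retrieval in $\C^M$ with a Gabor frame generated by a constant number of
random windows, all frequency shifts, and an arbitrary set of $O(\log M)$ time shifts.
With high probability, a single draw of the windows allows a convex program to recover
every signal, with the optimal dependence on the noise, even if a constant fraction of
the measurements is arbitrary. This improves the guarantee of Pfander and Salanevich for
time-frequency structured measurements. It yields the uniform error bound that they
conjectured, which we show to be unattainable with their own frame. The theorem also
covers coded diffraction patterns, where it gives uniform recovery from $O(\log M)$
random masks. No masked Fourier measurements achieve the same robustness with
$o(\log M)$ masks.
\end{abstract}

\section{Introduction}

Detectors in crystallography, microscopy and astronomy record the intensity of a wave
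and lose its phase. Recovering an object from such data is the \emph{phase retrieval}
problem. In diffraction imaging, one exposure gives the squared modulus of the Fourier
transform of the object. This does not determine the object, so one takes several
exposures through known \emph{masks}. A convenient way to obtain many masks is to move
a few of them across the object. The data are then intensities of Gabor coefficients.

In the language of frames, we are given vectors $\varphi_1,\dots,\varphi_N\in\C^M$ and
the numbers
\begin{equation}\label{meas}
b_\lambda=|\langle x,\varphi_\lambda\rangle|^2+\nu_\lambda ,
\end{equation}
where $\nu\in\mathbb R^N$ is noise. The data do not see a global phase, so errors are
measured by $\dist(z,x)=\min_\theta\|z-e^{\ii\theta}x\|_2$. A guarantee for a random
frame is \emph{uniform} if, with high probability, it holds for all $x$ at once. This is
the relevant notion when one instrument is used for many objects.

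For independent Gaussian frame vectors, the convex program PhaseLift \cite{CSV} is
uniformly robust with $N=O(M)$ \cite{CL} and tolerates a constant fraction of outliers
\cite{Hand}. Less is known for structured frames. Injectivity and stability have been
studied for full Gabor frames, which have $M^2$ vectors \cite{BF,AW}. The polarization
method \cite{ABFM} gives injectivity with $O(\log M)$ specially designed masks or
windows \cite{BCM,Sal}. For independent random masks, known as \emph{coded diffraction
patterns}, PhaseLift recovers a fixed signal from $O(\log^4M)$ masks \cite{CLS}. This
number was reduced to $O(\log^2M)$ in \cite{GKK} and recently to $O(\log M)$ by Huang
and Li \cite{HL}, who leave uniform recovery as an open problem.

\subsection{Main result}

Pfander and Salanevich \cite{PS} take a Gabor frame with one random unit-norm window and
a constant number of time shifts, and add polarization vectors. This amounts to
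$O(\log M)$ masks. For a fixed $x$ and $\|\nu\|_2\le c\|x\|_2^2/M$, their Theorem~1.1
gives, with high probability,
\begin{equation}\label{old}
\dist(\tilde x,x)^2\le \frac{C\sqrt M\,\|\nu\|_2}{\Delta}.
\end{equation}
Here $\Delta$ is the smallest lower frame bound of a subframe containing two thirds of
the Gabor frame. It is bounded above by a constant, and no lower bound for it is proved
there. Their Conjecture~6.1 asks for the bound $C\|\nu\|_2$, uniformly in $x$.

We omit the polarization vectors and use $R$ independent windows $g_1,\dots,g_R$. With
$\pi(k,\ell)$ denoting a time-frequency shift, our frame is
\begin{equation}\label{frame}
\Phi=\{\pi(k,\ell)g_\rho:\ 1\le\rho\le R,\ k\in F,\ \ell\in\Z_M\},\qquad F\subset\Z_M .
\end{equation}
It corresponds to $L=R|F|$ masks and has $N=LM$ vectors. The following is a special case
of Theorem~\ref{main}, which also allows windows that are uniform on the unit sphere or
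have non-Gaussian entries.

\begin{theorem}\label{intro}
There are numerical constants $C,c,\eta>0$ with the following property. Fix any
$F\subset\Z_M$, let the windows have independent centered complex Gaussian entries of
variance $1/M$, and suppose that
\begin{equation}\label{size}
R\ge C\qquad\text{and}\qquad L=R|F|\ge C\log M .
\end{equation}
With probability at least $1-e^{-cL}$, for all $x\in\C^M$ and all $\nu\in\mathbb R^N$,
the output $\tilde x$ of Algorithm~1 satisfies
\begin{equation}\label{new}
\dist(\tilde x,x)^2\le C\min\left\{\sqrt{\frac ML}\,\|\nu\|_2,\
\frac ML\,\frac{\|\nu\|_2^2}{\|x\|_2^2}\right\}.
\end{equation}
The bound remains true if the $\lfloor\eta N\rfloor$ entries of $\nu$ of largest modulus
are left out of $\|\nu\|_2$.
\end{theorem}

One may take $R$ constant and $|F|=O(\log M)$, or $|F|$ constant and $R=O(\log M)$. In
both cases $N=O(M\log M)$, as in \cite{PS}. Under the noise assumption of \cite{PS},
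inequality \eqref{new} gives
\[
\dist(\tilde x,x)^2\le \frac{C\|\nu\|_2}{\log M}\qquad\text{for all }x .
\]
So the guarantee becomes uniform, the factors $\sqrt M$ and $1/\Delta$ disappear, and
the conjectured inequality holds with a logarithm to spare. Moreover, \eqref{new} needs
no assumption on the noise, and the error $\dist(\tilde x,x)$ is linear in $\|\nu\|_2$.
Section~\ref{opt} shows that the number of masks and the dependence on the noise are
optimal up to constants.

Our frame and our algorithm both differ from those of \cite{PS}. Some change of frame is
unavoidable: by Proposition~\ref{obstruction}, no algorithm attains the conjectured
bound on the frame of \cite{PS} for all signals and all permitted noise vectors. Our
algorithm solves a semidefinite program, which costs more than the spectral method of
\cite{PS}.

\begin{remark}
For $F=\{0\}$, the frame \eqref{frame} is the coded diffraction model. The best noise
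bound we know for this model is due to Cai, Jin, Wu and Xia \cite{CJWX}. For a fixed
signal and $L\asymp\log M$, they recover $xx^*$ with Frobenius error
$O(\log^2M\cdot\sqrt{M/L}\,\|\nu\|_2)$ in our normalization. This is the rate
conjectured by Soltanolkotabi up to the factor $\log^2M$; see the discussion in
\cite{CJWX}. Theorem~\ref{main} removes that factor, holds for all signals, controls the
trace norm, and allows outliers. It covers all mask distributions of \cite{CJWX}, and it
answers the uniformity question of \cite{HL} for these distributions. It does not cover
the real-valued masks that \cite{GKK,HL} allow for odd $M$.
\end{remark}

The main step, Theorem~\ref{comparison}, describes the empirical distribution of the
frame coefficients of all signals at once. The closest result we know is that of
Cherapanamjeri and Nelson \cite{CN} for randomized Hadamard transforms. They also
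condition successively on the scales of the signal, and they need of order $\log^5M$
independent Gaussian masks. We let the signal depend arbitrarily on the windows, and we
reveal the signal and the windows alternately, from large scales to small ones. The
signal carries little information at each scale. A small change of the windows therefore
turns every frame coefficient into a martingale.

The coupling behind this step is the entropy method of Marton \cite{Mar} and Talagrand
\cite{Tal}. A Gaussian version adapted to a query order appears, for a different
problem, in \cite{Han}. The dependence between shifts of one window is handled by a
covering argument in the spirit of Sapozhenko's graph containers \cite{Sap}.

Section~\ref{setup} fixes notation, and Section~\ref{alg} presents the frame and the
algorithm. Section~\ref{robust} treats the statistics of frame coefficients and proves
the main theorem. Section~\ref{opt} contains the lower bounds. Theorem~\ref{comparison}
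is proved in the appendix.

\section{Notation and setup}\label{setup}

Throughout, $M\ge2$. Vectors in $\C^M$ are indexed by $\Z_M$, and $e_m$ are the standard
basis vectors. In the auxiliary space $\C^r$ we write $|z|$ for the Euclidean norm. The
trace norm and the Frobenius norm of a matrix are $\|H\|_*$ and $\|H\|_{\rm F}$. The
restriction of a vector $y$ to an index set $S$ is $y_S$, and $\avg$ denotes an
arithmetic mean. Relative entropy is denoted by $\KL$. The constants $C,c>0$ may change
from line to line.

\subsection{Phase retrieval by lifting}

For a Hermitian matrix $X$, put $\A(X)=(\varphi_\lambda^*X\varphi_\lambda)_\lambda$. Then
\eqref{meas} reads $b=\A(xx^*)+\nu$, which is linear in $xx^*$. For $\eta>0$ we measure
the noise by
\[
\sigma_\eta(\nu)=\min_{|S|\le\eta N}\|\nu_{S^c}\|_1
\le\sqrt N\min_{|S|\le\eta N}\|\nu_{S^c}\|_2 .
\]

\subsection{Multi-window Gabor frames for $\C^M$}

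The \emph{time-frequency shift} of $g\in\C^M$ by $(k,\ell)\in\Z_M\times\Z_M$ is
\[
\pi(k,\ell)g\,(m)=e^{2\pi\ii\ell m/M}g(m-k).
\]
For fixed $k$, the numbers $\langle x,\pi(k,\ell)g\rangle$ form the discrete Fourier
transform of the product of $x$ with the mask $\overline{g(\cdot-k)}$. We index the
frame \eqref{frame} by $\lambda=(\rho,k,\ell)$ and write
\[
K=|F|,\qquad L=RK,\qquad N=LM .
\]

\section{Phase retrieval from multi-window Gabor measurements}\label{alg}

\subsection{Construction of the frame}

\begin{definition}
The law $\mu$ of a complex random variable $\xi$ is \emph{admissible} if $\xi$ and
$-\xi$ have the same law, $\E e^{\alpha|\xi|^2}<\infty$ for some $\alpha>0$, and
\[
\E|\xi|^2=1,\qquad |\E\xi^2|<1,\qquad \E|\xi|^4>1 .
\]
\end{definition}

The standard complex Gaussian law and the octanary law of \cite{CLS} are admissible. The
last two conditions are those used in \cite{KS} for independent frame vectors.

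Fix an admissible $\mu$. Let $h_\rho(n)$, for $1\le\rho\le R$ and $n\in\Z_M$, be
independent with law $\mu$, and set $g_\rho=h_\rho/\sqrt M$. We write
\[
a_\lambda=\pi(k,\ell)h_\rho,\qquad \varphi_\lambda=a_\lambda/\sqrt M .
\]
In the \emph{spherical model}, $\mu$ is standard complex Gaussian and we set
$g_\rho=h_\rho/\|h_\rho\|_2$ instead. These windows are uniform on the unit sphere, as
in \cite{PS}.

\subsection{The reconstruction algorithm}

We use the $\ell_1$ form of PhaseLift from \cite{CL}. It requires no knowledge of the
noise level.

\medskip
\noindent\textbf{Algorithm 1.} Given $\Phi$ and $b$:
\begin{enumerate}
\item Find a minimizer $\tilde X$ of $\|\A(X)-b\|_1$ over all $X\succeq0$.
\item Return $\tilde x=\sqrt{s}\,v$, where $s$ is the largest eigenvalue of $\tilde X$
and $v$ is a corresponding unit eigenvector.
\end{enumerate}

The following standard argument reduces its analysis to one inequality.

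\begin{lemma}\label{deterministic}
Suppose that $\alpha>0$ and that
\begin{equation}\label{nsp}
\|\A(H)_{S^c}\|_1-\|\A(H)_S\|_1\ge\alpha\|H\|_*
\end{equation}
for all $|S|\le\eta N$ and all Hermitian $H$ with at most one negative eigenvalue,
counted with multiplicity. Then for all $x$ and $\nu$ a minimizer $\tilde X$ exists, and
every minimizer satisfies
\[
\|\tilde X-xx^*\|_*\le\frac{2\sigma_\eta(\nu)}\alpha,\qquad
\dist(\tilde x,x)\cdot\max\{\dist(\tilde x,x),\|x\|_2\}\le\frac{4\sigma_\eta(\nu)}\alpha .
\]
\end{lemma}

\begin{proof}
By \eqref{nsp} with $S=\emptyset$, the objective is coercive on the positive
semidefinite cone, so a minimizer exists. The matrix $H=\tilde X-xx^*$ has at most one
negative eigenvalue. For $|S|\le\eta N$, minimality gives
\[
\|\nu\|_1\ge\|\A(H)-\nu\|_1\ge
\|\A(H)_{S^c}\|_1-\|\nu_{S^c}\|_1+\|\nu_S\|_1-\|\A(H)_S\|_1 .
\]
Hence $\alpha\|H\|_*\le2\|\nu_{S^c}\|_1$, which is the first claim. Since
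$\tilde x\tilde x^*$ is a best approximation of $\tilde X$ of rank at most one in the
trace norm, $\|\tilde x\tilde x^*-xx^*\|_*\le2\|H\|_*$. The second claim now follows from
\[
\|zz^*-xx^*\|_*^2=(\|z\|_2^2+\|x\|_2^2)^2-4|\langle z,x\rangle|^2
=\dist(z,x)^2\big(\|z\|_2^2+\|x\|_2^2+2|\langle z,x\rangle|\big).\qedhere
\]
\end{proof}

\section{Uniform robustness in the presence of noise}\label{robust}

\subsection{Uniform statistics of frame coefficients}

We compare frame coefficients with the following martingales.

\begin{definition}
The class $\mathcal M_r$ consists of all finite sums $Z=\sum_{i=1}^s\xi_iv_i$, on any
probability space with a filtration $(\F_i)$, such that
\begin{itemize}
\item $\xi_i$ is $\F_i$-measurable, has law $\mu$, and is independent of $\F_{i-1}$;
\item $v_i\in\C^r$ is $\F_{i-1}$-measurable, and $\sum_iv_iv_i^*=I_r$ almost surely.
\end{itemize}
A function $\Psi:\C^r\to\mathbb R$ is a \emph{test function} if
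$|\Psi(z)-\Psi(z')|\le(|z|+|z'|)\,|z-z'|$ for all $z,z'$.
\end{definition}

Every $Z\in\mathcal M_r$ satisfies $\E|Z|^2=r$.

\begin{theorem}\label{comparison}
For $r\ge1$ and $\delta>0$ there are $C,c>0$, depending only on $r,\delta,\mu$, such
that the following holds under \eqref{size}. For each test function $\Psi$, with
probability at least $1-2e^{-cL}$,
\begin{equation}\label{comp}
\avg_\lambda\Psi(U^*a_\lambda)\ge\inf_{Z\in\mathcal M_r}\E\Psi(Z)-\delta
\qquad\text{for all }U\in\C^{M\times r}\text{ with }U^*U=I_r .
\end{equation}
\end{theorem}

The proof is in the appendix. Applying the theorem to $-\Psi$ gives the corresponding
upper bound. To use it, we need moment estimates for $\mathcal M_r$ that do not depend
on $r$.

\begin{lemma}\label{moments}
There are $c_0\in(0,1]$ and $C_0$, depending only on $\mu$, with the following property.
Let $Z\in\mathcal M_r$, let $D$ be real and diagonal with $\|D\|_*\le1$, and put
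$Y=Z^*DZ-\tr D$. Then
\[
(\E Y^2)^{1/2}\le C_0\|D\|_{\rm F},\qquad
\E|Y+t|\ge\max\{|t|,\,c_0\|D\|_{\rm F}^3\}\quad(t\in\mathbb R).
\]
If $\mu$ is standard complex Gaussian, then $Z$ is a standard complex Gaussian vector.
\end{lemma}

\begin{proof}
Put $Z_i=\sum_{j\le i}\xi_jv_j$ and $y_i=Z_{i-1}^*Dv_i$. Since
$\tr D=\sum_iv_i^*Dv_i$, we have
\[
Y=\sum_i\Big(2\operatorname{Re}(\xi_iy_i)+(|\xi_i|^2-1)\,v_i^*Dv_i\Big).
\]
The summands are martingale differences, so $\E Y=0$. By the symmetry of $\mu$, the
conditional variance of the $i$th summand is
\[
2|y_i|^2+2\operatorname{Re}(y_i^2\,\E\xi^2)+(\E|\xi|^4-1)(v_i^*Dv_i)^2 .
\]
By admissibility, $\E Y^2$ is therefore comparable, with constants depending only on
$\mu$, to
\[
V=\E\sum_i\big(2|y_i|^2+(v_i^*Dv_i)^2\big).
\]
To compute $V$, let
\[
P_j=\sum_{i>j}Dv_iv_i^*D=D\Big(I_r-\sum_{i\le j}v_iv_i^*\Big)D .
\]
The second expression shows that $P_j$ is $\F_{j-1}$-measurable. Summation by parts,
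with $Z_0=0$ and $P_s=0$, gives
\[
\sum_i|y_i|^2=\sum_iZ_{i-1}^*(P_{i-1}-P_i)Z_{i-1}
=\sum_j\big(Z_j^*P_jZ_j-Z_{j-1}^*P_jZ_{j-1}\big).
\]
The expectation of this sum is $\E\sum_jv_j^*P_jv_j=\E\sum_{j<i}|v_j^*Dv_i|^2$. Hence
$V=\E\sum_{i,j}|v_j^*Dv_i|^2=\|D\|_{\rm F}^2$, and the first inequality follows.

Since $\mu$ is centered and subgaussian, $\E e^{\operatorname{Re}(z\xi)}\le e^{C|z|^2}$
for $z\in\C$. For $w\in\C^r$, the process
$\exp(\operatorname{Re}w^*Z_i-C\sum_{j\le i}|w^*v_j|^2)$ is thus a supermartingale, and
\begin{equation}\label{mgf}
\E e^{\operatorname{Re}w^*Z}\le e^{C|w|^2}.
\end{equation}
So the coordinates of $Z$ have bounded eighth moments. Minkowski's inequality and
$\|D\|_*\le1$ give $\E Y^4\le C$. By H\"older's inequality,
\[
\E|Y|\ge(\E Y^2)^{3/2}(\E Y^4)^{-1/2}\ge c\|D\|_{\rm F}^3 .
\]
Also $\E|Y+t|\ge|t|$, and therefore $\E|Y|\le2\E|Y+t|$. This proves the second
inequality. In the Gaussian case the process above is a martingale for $C=1/4$. Then
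\eqref{mgf} is an equality, which determines the law of $Z$.
\end{proof}

As a first consequence, we obtain multi-window forms of two statements sought in
\cite{PS}: a uniform version of their Theorem~4.1 on order statistics, and their
Conjecture~5.1 on robustness to erasures. See \cite{SS} for earlier results on erasures
in Gabor frames.

\begin{corollary}
Let $\mu$ be standard complex Gaussian, and fix $s,\delta>0$ and $p\in(0,1)$. There are
$C,c>0$, depending only on $s,\delta,p$, such that under \eqref{size} the following hold
with probability at least $1-e^{-cL}$.
\begin{enumerate}
\item[(a)] For every unit vector $x$, the fraction of indices $\lambda$ with
$|\langle x,\varphi_\lambda\rangle|^2\le s/M$ is within $\delta$ of $1-e^{-s}$.
\item[(b)] Every subfamily of $\Phi$ with at least $pN$ vectors has lower frame bound at
least $p^2N/(8M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
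For Lipschitz $\psi$, the function $\psi(|z|^2)$ is a multiple of a test function.
Approximate the indicator of $[0,s]$ from above and below by such $\psi$. Then (a)
follows from Theorem~\ref{comparison} with $r=1$ and the last part of
Lemma~\ref{moments}. For (b), apply (a) with $s=\delta=p/4$. For every unit vector $x$,
any $pN$ indices include at least $pN/2$ with
$|\langle x,\varphi_\lambda\rangle|^2>p/(4M)$.
\end{proof}

\subsection{Recovery from noisy measurements}

We pass from bounded rank to arbitrary rank by splitting the spectrum into blocks, as is
usual in low-rank recovery; see, for example, \cite{CCG}.

\begin{proposition}\label{lower}
There are $c_1,\eta,C,c>0$, depending only on $\mu$, such that under \eqref{size} the
following hold with probability at least $1-e^{-cL}$.
\begin{enumerate}
\item[(a)] $\avg_\lambda|a_\lambda^*Ha_\lambda|\ge c_1\|H\|_*$ for all Hermitian $H$
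with at most one negative eigenvalue.
\item[(b)] $N^{-1}\sum_{\lambda\in S}|a_\lambda^*Ha_\lambda|\le\frac{c_1}{10}\|H\|_*$
for all Hermitian $H$ and all $|S|\le\eta N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $c_1=c_0/256$ and $r=\min\{M,\lceil(C_0/c_1)^2\rceil\}$. For real diagonal $D$
with $\|D\|_*\le1$ and for $|t|\le1$, the function
\[
\Psi_{D,t}(z)=|z^*Dz-\tr D+t|
\]
is a test function on $\C^r$, and
\[
|\Psi_{D,t}(z)-\Psi_{D',t'}(z)|\le(\|D-D'\|_*+|t-t'|)(1+|z|^2).
\]
Take a finite net of the parameter set with mesh $c_1/(3r+6)$. Apply
Theorem~\ref{comparison} with $\delta=c_1/3$ to $\pm\Psi_{D,t}$ at the points of the
net. Apply it also to $-|z|^2$, which gives $\avg_\lambda|U^*a_\lambda|^2\le r+1$.
Moving $(D,t)$ to the nearest net point changes both the average and the expectation by
at most $c_1/3$.

Every Hermitian $G$ of rank at most $r$ has the form $UDU^*$. By Lemma~\ref{moments},
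for all such $G$ with $\|G\|_*\le1$ and all $|t|\le1$,
\begin{align}
\avg_\lambda|a_\lambda^*Ga_\lambda-\tr G+t|&\ge\max\{|t|,c_0\|G\|_{\rm F}^3\}-c_1,
\label{lo}\\
\avg_\lambda|a_\lambda^*Ga_\lambda-\tr G|&\le C_0\|G\|_{\rm F}+c_1\|G\|_* .\label{up}
\end{align}
In \eqref{up} we used homogeneity.

Now let $\|H\|_*=1$, where $H$ has at most one negative eigenvalue. Order the
eigenvalues by decreasing modulus and group them into blocks of $r$. This gives
$H=H_0+H_1+\cdots$ with $\|H_i\|_{\rm F}\le\|H_{i-1}\|_*/\sqrt r$ for $i\ge1$. If $r=M$,
there is only one block. Otherwise, \eqref{up} gives
\[
\sum_{i\ge1}\avg_\lambda|a_\lambda^*H_ia_\lambda-\tr H_i|
\le\frac{C_0}{\sqrt r}+c_1\le2c_1 .
\]
In both cases, \eqref{lo} with $G=H_0$ and $t=\tr H$ yields
\[
\avg_\lambda|a_\lambda^*Ha_\lambda|\ge\max\{|\tr H|,c_0\|H_0\|_{\rm F}^3\}-3c_1 .
\]
Let $s$ be the modulus of the negative eigenvalue, with $s=0$ if there is none. Then
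$\tr H=1-2s$ and $\|H_0\|_{\rm F}\ge s$. Considering $s\le1/4$ and $s>1/4$ separately,
we see that the maximum is at least $c_0/64=4c_1$.

(b) For $Z\in\mathcal M_1$ and $T>0$, Lemma~\ref{moments} gives
$\E(|Z|^2-T)_+\le\E|Z|^4/T\le(1+C_0^2)/T$. Choose $T$ so that this is at most $c_1/30$,
and put $\eta=c_1/(30T)$. Apply Theorem~\ref{comparison} to $-(|z|^2-T)_+$ with
$\delta=c_1/30$. For every unit vector $v$ and every $|S|\le\eta N$,
\[
\frac1N\sum_{\lambda\in S}|v^*a_\lambda|^2
\le\eta T+\avg_\lambda(|v^*a_\lambda|^2-T)_+\le\frac{c_1}{10}.
\]
The claim follows from the spectral decomposition of $H$.

The number of events used is bounded in terms of $\mu$. A union bound gives the stated
probability after adjusting $C$ and $c$.
\end{proof}

We can now state and prove the main result in full.

\begin{theorem}\label{main}
For every admissible $\mu$ there are $C,c,\eta>0$ such that the following holds for
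every $F\subset\Z_M$ and $R$ satisfying \eqref{size}. With probability at least
$1-e^{-cL}$, for all $x\in\C^M$ and all $\nu\in\mathbb R^N$, Algorithm~1 satisfies
\[
\|\tilde X-xx^*\|_*\le C\,\frac{\sigma_\eta(\nu)}L,\qquad
\dist(\tilde x,x)^2\le C\min\left\{\frac{\sigma_\eta(\nu)}L,\
\frac{\sigma_\eta(\nu)^2}{L^2\|x\|_2^2}\right\}.
\]
(For $x=0$, the second term of the minimum is omitted.) In particular, recovery is exact
if $\nu$ has at most $\eta N$ nonzero entries. In the spherical model the same holds
with probability at least $1-e^{-cL}-2Re^{-cM}$.
\end{theorem}

\begin{proof}
We have $\A(H)_\lambda=w_\rho\,a_\lambda^*Ha_\lambda/M$. Here $w_\rho=1$, except in the
spherical model, where $w_\rho=M/\|h_\rho\|_2^2$. In that model, Bernstein's inequality
shows that all $w_\rho$ lie in $[1/2,2]$ with probability at least $1-2Re^{-cM}$. For
such weights, and for $H$ and $S$ as in \eqref{nsp}, Proposition~\ref{lower} gives
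\[
\|\A(H)_{S^c}\|_1-\|\A(H)_S\|_1
\ge\frac NM\left(\frac12\cdot\frac{9c_1}{10}-2\cdot\frac{c_1}{10}\right)\|H\|_*
=\frac{c_1L}4\|H\|_* .
\]
It remains to apply Lemma~\ref{deterministic}.
\end{proof}

Theorem~\ref{intro} follows because $\sigma_\eta(\nu)\le\sqrt{LM}\,\|\nu_{S^c}\|_2$
whenever $|S|\le\eta N$.

\section{Lower bounds on the robustness of reconstruction}\label{opt}

In this section, a \emph{decoder} is any map $b\mapsto\tilde x$. We first show that the
first bound in \eqref{new} requires logarithmically many masks, however they are chosen.
Basis vectors were used in \cite{GKK} to obtain a lower bound for one random mask
ensemble.

\begin{proposition}
Let $f_1,\dots,f_L\in\C^M$ satisfy $\sum_t\|f_t\|_2^2\le2L$, and consider the
measurement vectors $\pi(0,\ell)f_t$ for $\ell\in\Z_M$ and $t\le L$. If a decoder
satisfies $\dist(\tilde x,x)^2\le\kappa\sqrt{M/L}\,\|\nu\|_2$ for all $x$ and $\nu$, then
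\[
L\ge\frac{\log(M/2)}{1+\log(2\kappa+1)} .
\]
\end{proposition}

\begin{proof}
Put $p_m=(M|f_t(m)|^2)_{t\le L}$. At least $M/2$ of these vectors satisfy
$\|p_m\|_1\le4L$. Let $m\ne n$. The data $\A(e_ne_n^*)$ are decoded as $e_n$, up to a
phase. They are also measurements of $e_m$ with noise of norm
\[
\|p_m-p_n\|_2/\sqrt M\le\sqrt{L/M}\,\|p_m-p_n\|_\infty .
\]
Hence $2\le\kappa\|p_m-p_n\|_\infty$, so the cubes $p_m+[0,2/\kappa)^L$ are disjoint. At
least $M/2$ of them lie in the simplex $\{q\ge0:\|q\|_1\le(4+2/\kappa)L\}$, whose volume
is at most $(e(4+2/\kappa))^L$. Thus $M/2\le(e(2\kappa+1))^L$.
\end{proof}

The next two results use the following observation. Suppose that a decoder is exact on
noiseless data, $\|x\|_2=1$, and $0<t\le1$. With noise $\nu=t\A(xx^*)$, the data are the
noiseless measurements of $\sqrt{1+t}\,x$. Therefore
\begin{equation}\label{scale}
\dist(\tilde x,x)=\sqrt{1+t}-1\ge t/3 .
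\end{equation}
It follows that the second bound in \eqref{new} is optimal among all frames of the same
size and normalization.

\begin{proposition}
Take any $N$ vectors with $\|\varphi_\lambda\|_2^2\le2$ and any decoder that is exact on
noiseless data. There are a unit vector $x$ and arbitrarily small $\nu\ne0$ with
$\dist(\tilde x,x)\ge M\|\nu\|_2/(9\sqrt N)$.
\end{proposition}

\begin{proof}
The mean of $\|\A(xx^*)\|_2^2$ over the unit sphere is
$2\sum_\lambda\|\varphi_\lambda\|_2^4/(M^2+M)\le8N/M^2$. Choose a unit vector $x$ with
$\|\A(xx^*)\|_2\le3\sqrt N/M$ and apply \eqref{scale}.
\end{proof}

Finally, consider the frame of \cite{PS}. Its window $g$ is uniform on the unit sphere,
and $K=|F|$ does not depend on $M$. With probability tending to one it has $O(M\log M)$
vectors. Each of them is $\pi(k,\ell)g$ or $\pi(k,\ell)g+\omega\,\pi(k',\ell')g$, with
$k,k'\in F$ and $|\omega|=1$. The next result shows that Conjecture~6.1 of \cite{PS},
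read as a statement about all permitted noise vectors, fails for this frame.

\begin{proposition}\label{obstruction}
Fix the parameters of the frame of \cite{PS} and constants $C_1,C_2>0$. With probability
tending to one as $M\to\infty$, we have $\Delta\le2KM^{-1/(2K)}$, and no decoder
satisfies $\dist(\tilde x,x)^2\le C_2\|\nu\|_2$ for all $x$ and all $\nu$ with
$\|\nu\|_2\le C_1\|x\|_2^2/M$.
\end{proposition}

\begin{proof}
Write $g=h/\|h\|_2$ with $h$ standard complex Gaussian, and put $s=M^{-1/(2K)}$. There
are at least $M/K^2$ disjoint sets of the form $m-F$. For each of them, independently,
$|h|^2\le s$ holds on the whole set with probability at least
$(s/2)^K=2^{-K}M^{-1/2}$. So with probability tending to one this occurs for some $m$,
and also $\|h\|_2^2\ge M/2$. Then $|g(m-k)|^2\le2s/M$ for all $k\in F$.

Testing the Gabor frame on $e_m$ gives $\Delta\le2Ks$. Every measurement of $e_m$ is at
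most $8s/M$, so $\|\A(e_me_m^*)\|_2\le Cs\sqrt{\log M/M}$. Apply \eqref{scale} with
$x=e_m$ and $t=C_1/(Cs\sqrt{M\log M})$, which tends to zero. Then $\|\nu\|_2\le C_1/M$,
while
\[
\dist(\tilde x,x)^2\ge\frac{t^2}9\ge\frac{cM^{1/K}}{M\log M}.
\]
For large $M$ this exceeds $C_1C_2/M$.
\end{proof}

\section{Conclusions}

A constant number of random windows and $O(\log M)$ arbitrary time shifts give the same
kind of guarantee for PhaseLift as independent Gaussian vectors. Recovery is uniform,
has the optimal noise rate, and tolerates outliers. The price is a factor $\log M$ in
the number of measurements, and every system of masked Fourier measurements with this
robustness must pay it.

We have not tried to optimize the constants, and the number of windows that the proof
requires is large. In particular, we do not know whether Theorem~\ref{main} holds with
$R=1$ and $|F|=O(\log M)$. The assumption $R\ge C$ is needed only for the term $1/R$ in
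\eqref{cost} below. This term compares the information in a signal with the randomness
in the windows, and for a single window the two are of the same order.

\appendix
\section{Proof of Theorem \ref{comparison}}

\subsection{A multiscale description of the signal}

Fix $r\ge1$ and $\varepsilon\in(0,1)$. Put $t_j=4^{-j}r/K$, and fix $J\ge1$ with
$t_{J-1}\le\varepsilon r/M$. For $y\in(\C^r)^F$ write
$\|y\|^2=\avg_{k\in F}|y(k)|^2$.

Given $u:\Z_M\to\C^r$ with $\sum_m|u(m)|^2=r$, define
\[
y_n=(u(n+k))_{k\in F},\qquad n\in\Z_M .
\]
These are the values of $u$ that get multiplied by the $n$th entry of a window. Note
that $\sum_n\|y_n\|^2=r$ and $\|y_n\|^2\le t_0$.

\begin{lemma}\label{coding}
To every such $u$ one can assign binary words $w_0,\dots,w_J$, stages
$\tau(n)\in\{0,\dots,J\}$, and vectors $\hat y_n\in(\C^r)^F$ with the following
properties. Here $w_{\le j}$ denotes the concatenation $w_0\cdots w_j$.
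\begin{enumerate}
\item[(i)] For each $j$, the possible words $w_j$ form a prefix-free set. The word
$w_{\le j}$ determines the set $\{n:\tau(n)=j\}$ and the vectors $\hat y_n$ for $n$ in
this set.
\item[(ii)] Both $|\hat y_n(k)|$ and $|y_n(k)-\hat y_n(k)|$ are at most $|y_n(k)|$, and
$\|\hat y_n\|^2\le16t_{\tau(n)}$.
\item[(iii)] $\sum_n\|y_n-\hat y_n\|^2\le9\varepsilon r$.
\item[(iv)] $\sum_jt_j\len(w_{\le j})\le C_{r,\varepsilon}\,(1+K^{-1}\log M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Approximations.} Define the increasing families of sets
\[
W_j=\{n:\|y_n\|^2\ge t_j\},\qquad A_j=\{m:|(m-F)\cap W_j|\ge\varepsilon K\}.
\]
Summing a geometric series for each $n$ gives
\begin{equation}\label{levels}
\sum_jt_j|W_j|\le4r/3 .
\end{equation}
Put $d_j=\sqrt{\varepsilon t_j/(2r)}$. For $m\in A_j$, obtain $u^j(m)$ by rounding the
$2r$ real coordinates of $u(m)$ toward zero to multiples of $d_j$. Then
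$|u(m)-u^j(m)|^2\le\varepsilon t_j$ on $A_j$. For $m\notin A_j$, put $u^j(m)=0$. Since
$d_{j+1}=d_j/2$, each real coordinate of $u^j(m)$ moves monotonically from zero toward
the corresponding coordinate of $u(m)$ as $j$ increases. Let
$y_n^j=(u^j(n+k))_{k\in F}$.

Let $\tau(n)$ be the least $j<J$ with $\|y_n^j\|^2\ge t_j$, and let $\tau(n)=J$ if there
is none. Set
\[
\hat y_n=\begin{cases}y_n^{\tau(n)}&\text{if }\|y_n^{\tau(n)}\|^2\le16t_{\tau(n)},\\
0&\text{otherwise.}\end{cases}
\]
Property (ii) holds by construction. Moreover, $u^0,\dots,u^j$ determine which $n$ have
$\tau(n)=j$, and they determine the corresponding $\hat y_n$.

\emph{The error.} For $n\in W_{J-1}$, let $j(n)$ be the least $j$ with $n\in W_j$, and
put $\epsilon_n=\|y_n-y_n^{j(n)}\|$. Then $t_{j(n)}\le\|y_n\|^2\le4t_{j(n)}$.

For a given $m$, fewer than $\varepsilon K$ elements $n\in(m-F)\cap W_{J-1}$ satisfy
$m\notin A_{j(n)}$. Indeed, let $j^*$ be the largest value of $j(n)$ among them. They
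all lie in $(m-F)\cap W_{j^*}$, and $m\notin A_{j^*}$. Separating rounded values from
omitted ones, we obtain
\[
\sum_{n\in W_{J-1}}\epsilon_n^2
\le\varepsilon\sum_{n\in W_{J-1}}t_{j(n)}+\varepsilon\sum_m|u(m)|^2\le2\varepsilon r .
\]

We claim that $\|y_n-\hat y_n\|\le2\epsilon_n$ for $n\in W_{J-1}$. If
$\epsilon_n>\|y_n\|/2$, this follows from (ii). Otherwise,
\[
\|y_n^{j(n)+1}\|^2\ge\|y_n^{j(n)}\|^2\ge\|y_n\|^2/4\ge t_{j(n)+1},
\]
so $\tau(n)\le j(n)+1$. Also $\tau(n)\ge j(n)$, because $\|y_n^j\|\le\|y_n\|$ for all
$j$. Now $\|y_n\|^2\le4t_{j(n)}\le16t_{\tau(n)}$, so $\hat y_n=y_n^{\tau(n)}$. By
monotonicity, $\|y_n-\hat y_n\|\le\epsilon_n$. This proves the claim. The indices
outside $W_{J-1}$ contribute at most $Mt_{J-1}\le\varepsilon r$ to the sum in (iii), and
(iii) follows.

\emph{The words.} It remains to encode $u^j$. We first find a set that contains $A_j$
and has a short description. Start with $V_j=\emptyset$. As long as some $m$ satisfies
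\[
|(m-F)\cap(W_j\setminus V_j)|\ge\varepsilon K/2,
\]
call the least such $m$ a \emph{center} and add $m-F$ to $V_j$. The number of centers is
$q_j\le2|W_j|/(\varepsilon K)$, so $|V_j|\le2|W_j|/\varepsilon$. When the procedure
stops,
\[
A_j\subset B_j:=\{m:|(m-F)\cap V_j|\ge\varepsilon K/2\}.
\]
Since $\sum_m|(m-F)\cap V_j|=K|V_j|$, we have
$|A_j|\le|B_j|\le4|W_j|/\varepsilon^2$.

The word $w_j$ begins with $q_j$ in unary, followed by the centers, each written with
$\lceil\log_2M\rceil$ bits. This determines $B_j$. For each $m\in B_j$ in order, the
word then lists the $2r$ integer coordinates of $u^j(m)/d_j$, each in unary with a sign
bit. This code is prefix-free and determines $u^j$, which proves (i). Its length
satisfies
\[
\len(w_j)\le1+q_j(2+\log_2M)+4r|B_j|
+\frac{2r}{\sqrt{\varepsilon t_j}}\sum_{m\in A_j}|u(m)| .
\]
Multiply by $t_j$ and sum over $j$. By \eqref{levels}, the first three terms contribute
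at most $C_{r,\varepsilon}(1+K^{-1}\log M)$. For the last term, the geometric decay of
$t_j$ and the Cauchy--Schwarz inequality give
\[
\sum_m|u(m)|\sum_{j:\,m\in A_j}\sqrt{t_j}
\le2\sum_m|u(m)|\Big(\sum_{j:\,m\in A_j}t_j\Big)^{1/2}
\le2\sqrt r\Big(\sum_jt_j|A_j|\Big)^{1/2}\le C_{r,\varepsilon}.
\]
Finally, $\sum_jt_j\len(w_{\le j})\le\frac43\sum_jt_j\len(w_j)$. This proves (iv).
\end{proof}

\subsection{A coupling in one coordinate}

The next lemma is a form of the weighted Pinsker inequality of \cite{BV}.

\begin{lemma}\label{coupling}
For every $\theta>0$ there is $\beta=\beta(\theta,\mu)$ with the following property. Let
$\zeta$ have law $\mu'=f\mu$. From $f$, $\zeta$ and an independent uniform random
variable, one can construct $\xi$ with law $\mu$ such that
\[
\E|\zeta-\xi|^2\le\theta+\beta\KL(\mu'\|\mu).
\]
\end{lemma}

\begin{proof}
Set $\xi=\zeta$ with probability $\min\{1,1/f(\zeta)\}$. Otherwise draw $\xi$ from the
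normalization of $(1-f)_+\mu$. Then $\xi$ has law $\mu$, and
\[
\E|\zeta-\xi|^2\le2\int|z|^2|f(z)-1|\,d\mu(z).
\]
Young's inequality $sf\le f\log f-f+e^s$, applied to $s$ and to $-s$, gives
\[
s|f-1|\le(f\log f-f+1)+(e^s-1-s)\qquad(s\ge0).
\]
Taking $s=2|z|^2/\beta$ and integrating, we obtain
\[
\E|\zeta-\xi|^2\le\beta\KL(\mu'\|\mu)
+\beta\int\big(e^{2|z|^2/\beta}-1-2|z|^2/\beta\big)\,d\mu(z).
\]
Since $\mu$ is subgaussian, the last term is $O(1/\beta)$ as $\beta\to\infty$.
\end{proof}

\subsection{Comparison with a martingale}

\begin{proof}[Proof of Theorem \ref{comparison}]
The parameters $\theta,\varepsilon\in(0,1)$ and $c>0$ are chosen at the end. Take
$\beta$ from Lemma~\ref{coupling}, and take $T=T(\theta,\mu)$ with
$\E(|\xi|^2-T)_+\le\theta/2$. For each $m$, the $L$ variables $h_\rho(m-k)$ are
independent. By Bernstein's inequality and a union bound, the event
\begin{equation}\label{tails}
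\avg_{\rho,k}\big(|h_\rho(m-k)|^2-T\big)_+\le\theta\qquad\text{for all }m\in\Z_M
\end{equation}
fails with probability at most $Me^{-c'L}$, where $c'=c'(\theta,\mu)>0$. This is at most
$e^{-cL}$ if $c\le c'/2$ and $C$ in \eqref{size} is large.

Let $\Omega$ be the event that \eqref{tails} holds and \eqref{comp} fails. We assume
that $\PP(\Omega)>e^{-cL}$ and derive a contradiction. \emph{From now on, expectations
are taken with respect to} $\mathbb Q=\PP(\,\cdot\mid\Omega)$.

Fix a dense sequence of matrices with $U^*U=I_r$. On $\Omega$, by continuity, some
member of this sequence violates \eqref{comp}. Let $U$ be the first one. It is a
measurable function of $h$ with countably many values. Put $u(m)=U^*e_m$, so that
$\sum_mu(m)u(m)^*=I_r$, and apply Lemma~\ref{coding} to $u$.

\medskip
\noindent\emph{Step 1: the order of exposure.}
List the pairs $(\rho,n)$ by increasing $\tau(n)$, breaking ties lexicographically. Call
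them $(\rho_i,n_i)$ for $1\le i\le RM$, and put $j_i=\tau(n_i)$ and
$\zeta_i=h_{\rho_i}(n_i)$. Let $\omega_1,\dots,\omega_{RM}$ be independent uniform
variables, independent of $h$. Define
\[
\F_{i-1}=\sigma\big(j_i,\ w_{\le j_i},\ \zeta_1,\dots,\zeta_{i-1},\
\omega_1,\dots,\omega_{i-1}\big),
\]
and let $\F_{RM}$ be generated by $h$ and all the $\omega_i$. By
Lemma~\ref{coding}(i), the pair $(j_i,w_{\le j_i})$ determines the first $i$ members of
the list, their stages, and $\hat y_{n_1},\dots,\hat y_{n_i}$. Hence $(\F_i)$ is a
filtration, and these objects are $\F_{i-1}$-measurable.

Let $\mu_i$ be the conditional law of $\zeta_i$ given $\F_{i-1}$. We claim that, for
every $j$,
\begin{equation}\label{entropy}
\E\sum_{i:\,j_i=j}\KL(\mu_i\|\mu)\le cL+\E\len(w_{\le j}).
\end{equation}
Fix a word $w$ with $\mathbb Q(w_{\le j}=w)>0$, and let $\mathbb Q_w$ be the law of $h$
given $\Omega\cap\{w_{\le j}=w\}$. It is the product measure $\mu^{\otimes RM}$
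conditioned on an event, so
\[
\KL(\mathbb Q_w\|\mu^{\otimes RM})
=\log\frac1{\PP(\Omega)}+\log\frac1{\mathbb Q(w_{\le j}=w)} .
\]
Under $\mathbb Q_w$, the list is deterministic up to the end of stage $j$. Extend this
part to a deterministic order of all coordinates, and apply the chain rule for relative
entropy in that order.

If $i$ is an index of stage $j$ in this list, then $\{w_{\le j}=w\}$ is exactly the
event $\{(j_i,w_{\le j_i})=(j,w)\}$. On this event, $\mu_i$ is therefore the conditional
law of $\zeta_i$ given $\zeta_1,\dots,\zeta_{i-1}$ under $\mathbb Q_w$. The remaining
terms of the chain rule are nonnegative. Hence
\[
\E\Big[\sum_{i:\,j_i=j}\KL(\mu_i\|\mu)\ \Big|\ w_{\le j}=w\Big]
\le cL+\log\frac1{\mathbb Q(w_{\le j}=w)} .
\]
Averaging over $w$ turns the last term into the entropy of $w_{\le j}$. The possible
words are prefix-free, so by Kraft's inequality this entropy is at most
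$\E\len(w_{\le j})$. This proves \eqref{entropy}.

\medskip
\noindent\emph{Step 2: the coupling.}
By \eqref{entropy}, each $\mu_i$ almost surely has a density with respect to $\mu$.
Apply Lemma~\ref{coupling} to $\zeta_i$ conditionally on $\F_{i-1}$, using $\omega_i$.
We obtain an $\F_i$-measurable variable $\xi_i$ whose conditional law given $\F_{i-1}$
is $\mu$. Thus $\xi_i$ is independent of $\F_{i-1}$, and
\[
\E\big[|\zeta_i-\xi_i|^2\mid\F_{i-1}\big]\le\theta+\beta\KL(\mu_i\|\mu).
\]
The weight $\|\hat y_{n_i}\|^2$ is $\F_{i-1}$-measurable and at most $16t_{j_i}$, and
the sum of these weights is at most $Rr$. Using \eqref{entropy},
Lemma~\ref{coding}(iv), and $\sum_jt_j\le4r/(3K)$, we get
\begin{align}
\frac1R\,\E\sum_i\|\hat y_{n_i}\|^2|\zeta_i-\xi_i|^2
&\le\theta r+\frac{16\beta}R\sum_jt_j\big(cL+\E\len(w_{\le j})\big)\notag\\
&\le\theta r+C_{r,\varepsilon}\,\beta\Big(c+\frac1R+\frac{\log M}L\Big).\label{cost}
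\end{align}

\medskip
\noindent\emph{Step 3: replacing the coefficients.}
For $\lambda=(\rho,k,\ell)$, define the $\F_{i-1}$-measurable vectors
\[
v_i=v_{\lambda,i}=\mathbf 1_{\{\rho_i=\rho\}}\,e^{2\pi\ii\ell(n_i+k)/M}\,\hat y_{n_i}(k),
\]
and put
\[
Z^0_\lambda=U^*a_\lambda=\sum_ne^{2\pi\ii\ell(n+k)/M}h_\rho(n)\,y_n(k),\qquad
Z^1_\lambda=\sum_i\zeta_iv_i,\qquad Z^2_\lambda=\sum_i\xi_iv_i .
\]
Parseval's identity in $\ell$ gives
\begin{equation}\label{first}
\avg_\lambda|Z^0_\lambda-Z^1_\lambda|^2
=\avg_{\rho,k}\sum_n|h_\rho(n)|^2\,|y_n(k)-\hat y_n(k)|^2
\le9\varepsilon rT+\theta r .
\end{equation}
For the inequality, write $|h|^2\le T+(|h|^2-T)_+$. The first part is bounded by
Lemma~\ref{coding}(iii). The second is bounded by \eqref{tails} together with
$|y_n(k)-\hat y_n(k)|\le|u(n+k)|$. Parseval's identity also gives
\begin{equation}\label{second}
\avg_\lambda|Z^1_\lambda-Z^2_\lambda|^2
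=\frac1R\sum_i\|\hat y_{n_i}\|^2|\zeta_i-\xi_i|^2 ,
\end{equation}
and the expectation of this quantity is bounded in \eqref{cost}.

\medskip
\noindent\emph{Step 4: correcting the covariance.}
Fix $\lambda$ and let $\Sigma_i=\sum_{l\le i}v_lv_l^*$. For $i\le RM$, put
$v_i'=v_i/(1+\theta)$ if $\Sigma_i\preceq(1+\theta)^2I_r$, and $v_i'=0$ otherwise. These
vectors are $\F_{i-1}$-measurable. Since $\Sigma_i$ increases with $i$, the matrix
\[
G=I_r-\sum_{i\le RM}v_i'v_i'^*
\]
is positive semidefinite. Append $r$ further steps, in which the $v_i'$ are the columns
of $G^{1/2}$ and the $\xi_i$ are new independent variables with law $\mu$. Then
$Z^3_\lambda=\sum_i\xi_iv_i'$ belongs to $\mathcal M_r$. By orthogonality of martingale
differences,
\[
\E|Z^2_\lambda-Z^3_\lambda|^2=\E\Big[\sum_{i\le RM}|v_i-v_i'|^2+\tr G\Big].
\]
The expression in brackets is always at most $2r$, because $\sum_i|v_i|^2\le r$.

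Put $\gamma_k^2=\sum_n|y_n(k)-\hat y_n(k)|^2$. The $r\times M$ matrix with columns
$y_n(k)$ has orthonormal rows, and $\Sigma_{RM}=\sum_n\hat y_n(k)\hat y_n(k)^*$. If
$\gamma_k\le\theta$, it follows that
\[
(1-\theta)^2I_r\preceq\Sigma_{RM}\preceq(1+\theta)^2I_r .
\]
In this case $v_i'=v_i/(1+\theta)$ for all $i\le RM$, and the expression in brackets is
at most $\theta^2r+4\theta r\le5\theta r$. By Lemma~\ref{coding}(iii), the fraction of
$k\in F$ with $\gamma_k>\theta$ is at most $9\varepsilon r/\theta^2$. Therefore
\begin{equation}\label{third}
\E\avg_\lambda|Z^2_\lambda-Z^3_\lambda|^2\le5\theta r+18\varepsilon r^2/\theta^2 .
\end{equation}

\medskip
\noindent\emph{Step 5: the contradiction.}
Take $\kappa>0$ with $\kappa(2\sqrt r+\kappa)\le\delta$. First choose $\theta$ small,
which fixes $T$, $\beta$ and $c'$. Next choose $\varepsilon$ small. Finally choose $c$
small and the constant $C$ in \eqref{size} large. By \eqref{cost}--\eqref{third}, these
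choices can be made, depending only on $r,\delta,\mu$, so that
\[
\E\avg_\lambda|Z^0_\lambda-Z^3_\lambda|^2\le\kappa^2 .
\]
Since $\E|Z^3_\lambda|^2=r$ and $\Psi$ is a test function, the Cauchy--Schwarz
inequality gives
\[
\E\avg_\lambda\Psi(U^*a_\lambda)
\ge\avg_\lambda\E\Psi(Z^3_\lambda)-\kappa(2\sqrt r+\kappa)
\ge\inf_{Z\in\mathcal M_r}\E\Psi(Z)-\delta .
\]
But $U$ violates \eqref{comp} everywhere on $\Omega$, so the left side is strictly
smaller than the right side. This contradiction shows that $\PP(\Omega)\le e^{-cL}$.
Adding the probability that \eqref{tails} fails completes the proof.
\end{proof}

\end{document}
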